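\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\ca}{\mathcal A}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathbb W}
\newcommand{\p}{\mathbb P}
\newcommand{\oY}{\overline Y}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\parindent=0pt

\title[Motives of fibre powers over Picard surfaces]{Chow--K\"unneth decomposition for fibre powers of universal families over Picard modular surfaces}
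\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct complete Chow--K\"unneth decompositions, and prove the standard conjectures, for all compactified fibre powers of the universal abelian threefold over a Picard modular surface. We do this for every imaginary quadratic field when the level is not a multiple of the discriminant, and at all levels for $\Q(i)$ and $\Q(\sqrt{-3})$. No conjecture is assumed. The first case rests on a vanishing theorem. In the second case vanishing fails, and we obtain the required cycles from linear subspaces of Fermat hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about Murre's conjecture on Chow--K\"unneth decompositions for the abelian schemes over Picard modular surfaces. We begin by recalling the conjecture and what is known in this case.

A {\sl Chow--K\"unneth decomposition} of a smooth projective complex variety $Y$ of dimension $d$ is an expression
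$$\Delta=\pi_0+\pi_1+\dots+\pi_{2d}\in CH^d(Y\times Y)_\Q$$
of the diagonal as a sum of orthogonal idempotents, where $\pi_i$ induces the projection onto $H^i(Y)$. Murre conjectured that one always exists, and constructed it for surfaces \cite{Mu}. Deninger and Murre \cite{DeMu} constructed relative projectors for abelian schemes. Gordon, Hanamura and Murre \cite{GHM} turned these into absolute projectors over Hilbert modular varieties, using the vanishing of intersection cohomology outside the middle degree for non--constant coefficients.

Over a Picard modular surface $X$ this vanishing fails in general. Miller, M\"uller-Stach, Wortmann, Yang and Zuo \cite{MMWYZ} studied the compactified universal family $\overline\ca$ over one surface, due to Holzapfel, for the field $\Q(\sqrt{-3})$. Assuming the motivic decomposition conjecture, they obtained $\pi_i$ for $i\ne4,5,6$. Later Miller \cite{Mi} considered the compact surfaces attached to division algebras, where vanishing does hold, and M\"uller-Stach, Ye and Zuo \cite{MYZ} continued the study of the groups $H^1(X,\W)$. Wildeshaus \cite{Wi} constructed Chow motives realizing the total intersection cohomology $IH^*(X^*,\W)$ without any conjecture, but his construction does not separate the degrees.

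Let $E$ be an imaginary quadratic field of discriminant $-D$, and $(L,J)$ a Hermitian lattice of signature $(2,1)$ over its ring of integers. Let $\Gamma\subset\SU(L)$ be a torsion--free congruence subgroup, and $\ca\to X=\Gamma\backslash\B_2$ the universal abelian threefold. We write $\ca^r$ for the $r$--th fibre power and $\Gamma_N$ for the principal congruence subgroup of level $N$.

\begin{theorem}\label{MT}
Suppose that one of the following holds.
\begin{enumerate}
\item $E$ is arbitrary, $L$ contains isotropic vectors $e,f$ with $J(e,f)=1$, and $\Gamma\supseteq\Gamma_N$ for some $N$ not divisible by $D$.
\item $E$ is $\Q(i)$ or $\Q(\sqrt{-3})$, and $L$ and $\Gamma$ are arbitrary.
\end{enumerate}
Let $r\ge0$ and $d=3r+2$. Let $\oY$ be a smooth projective toroidal compactification of $\ca^r$, or more generally an admissible one (Definition~\ref{adm}). Then $\oY$ has a complete Chow--K\"unneth decomposition, and $h^i(\oY)\cong h^{2d-i}(\oY)(d-i)$ as Chow motives. In particular $\oY$ satisfies Grothendieck's standard conjectures.
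\end{theorem}

The condition on $L$ in (1) holds for the standard form $\mathrm{diag}(1,1,-1)$, with $e=(1,0,1)$ and $f=(0,1,-1)$. So every field is covered, with levels of unbounded size. Holzapfel's surface is a congruence quotient of level $3$. For it, (2) removes the conjectural hypothesis of \cite{MMWYZ} and supplies $\pi_4,\pi_5,\pi_6$. We do not settle the levels divisible by $D$ when $D>4$. Section~\ref{rest} says what is missing there.

The proof replaces vanishing by a weaker condition: it suffices that the groups $H^0(X,\W)$ and $H^1(X,\W)$ come from abelian varieties through algebraic correspondences. For $H^0$ this follows from Markman's theorem on Weil classes \cite{Ma}. By Gelbart and Rogawski \cite{GR}, $H^1$ is spanned by theta series, and in case (1) a computation at a ramified prime shows that there are none. Most of our work concerns case (2). There we construct, for infinitely many weights, one class of the required kind on a five--dimensional Deligne--Mostow quotient. We then show that the Hecke translates of these classes restrict onto all of $H^1$ on every Picard modular surface for $E$.

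Several ideas are borrowed. Lifting idempotents modulo motives of abelian type follows Wildeshaus \cite{Wi}. The use of the residue theorem to produce linear subspaces of a Fermat hypersurface comes from the construction of Witten's top Chern class by Polishchuk and Vaintrob \cite{PV}. Restricting Hecke translates to sub--balls goes back to Oda \cite{Oda}.

The paper is organized as follows. Sections 2--4 fix notation, introduce abelian classes and treat $H^0$. Section 5 describes $H^1$ by theta series. Section 6 contains the vanishing theorem for case (1), and section 7 the cycles for case (2). Theorem~\ref{MT} is proved in section 8. The appendix (section 9) contains a monodromy computation.

\section{The Picard modular surface}

We need ball quotients of dimensions $2$ and $5$. Let $(V,J)$ be a Hermitian space over $E$ of signature $(n,1)$ with $n\ge2$, and $L\subset V$ an $\mathcal O_E$--lattice on which $J$ is integral. For a torsion--free congruence subgroup $\Gamma\subset\SU(L)$, the quotient $X=\Gamma\backslash\B_n$ is smooth and quasi--projective. Its Baily--Borel compactification $X^*$ adds finitely many points. Hence $IH^q(X^*,\W)=H^q(X,\W)$ for $q\le1$ and any local system $\W$.

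The variety $X$ carries a polarized abelian scheme $\ca$ of relative dimension $n+1$ with an action of $\mathcal O_E$. Cohomology has complex coefficients unless stated otherwise. The relative $H^1$ of $\ca$ is a sum of eigenspaces $\V_1\oplus\V_2$ with Hodge numbers $(n,1)$ and $(1,n)$. They correspond to the standard representation of $\SU(n,1)$ and its dual. For the Hodge bundles of $\V_1$, the Higgs field is an isomorphism
\begin{equation}\label{higgs}
\mathcal E^{1,0}\cong\Omega^1_X\otimes\mathcal E^{0,1}.
\end{equation}

Put $Y=\ca^r$ and $g=\dim Y/X$, and let $R^m$ be the $m$--th direct image of $\C$ under $Y\to X$. The projectors $\Pi_m\in CH^g(Y\times_XY)_\Q$ of \cite{DeMu} are orthogonal, add up to the diagonal and satisfy ${}^t\Pi_m=\Pi_{2g-m}$. They give a multiplicative decomposition
$$H^i(Y)=\bigoplus_m H^{i-m}(X,R^m).$$
By K\"unnemann \cite{Ku}, the relative motives $(Y,\Pi_m)$ and $(Y,\Pi_{2g-m})(g-m)$ are isomorphic. We regard $H^1(X,S^k\V_1)\subset H^1(X,\V_1^{\otimes k})$ as subspaces of $H^{k+1}(\ca^k)$.

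\section{Chow motives and abelian classes}

Chow motives are taken over $\C$ with rational coefficients. A motive is of {\sl abelian type} if it is a summand of a sum of Tate twists of motives of abelian varieties. Curves, Fermat hypersurfaces \cite{SK} and their products have such motives.

We use the following standard facts \cite{Lie,Ja,Ki}. Modulo homological equivalence, motives of abelian type form a semisimple category. A homologically trivial endomorphism of such a motive $A$ is nilpotent. There is a decomposition $A=\bigoplus A^i$, where $A^i$ has cohomology in degree $i$ only, and a polarization gives $(A^i)^\vee\cong A^i(i)$.

\begin{defi}
Let $U$ be smooth and quasi--projective. A class in $H^*(U)$ is {\sl abelian} if it is a sum of classes $z_*\alpha$, where $P$ is smooth and projective with motive of abelian type, $\alpha\in H^*(P)$ and $z\in CH^*(P\times U)_\Q$.
\end{defi}

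Algebraic classes are abelian, and so is the $H^1$ of a smooth projective variety. Abelian classes are stable under complex conjugation, pull--back, cup product and proper push--forward. In particular the property can be tested on a finite covering. An abelian class on an open subset of $U$ extends to an abelian class on $U$, by taking the closure of $z$.

A {\sl holomorphic form} on $U$ will mean one that extends to a smooth compactification. Such forms are birational invariants, and they inject into $H^*(U)$.

\begin{lemma}\label{nil}
Let $M$ be a Chow motive without non--zero summands of abelian type. Then every composite $A\to M\to A'$ with $A,A'$ of abelian type is homologically trivial. Every endomorphism of $M$ which factors through a motive of abelian type is nilpotent.
\end{lemma}

\begin{proof}
Suppose that the composite is not homologically trivial. By semisimplicity we can compose it with a map $A'\to A$ to get $u\in\End(A)$ inducing a non--zero projector on cohomology. As $u^2-u$ is nilpotent, some polynomial in $u$ without constant term is a non--zero idempotent. This idempotent factors through $M$, so its image is a summand of $M$, a contradiction.

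Given $M\to A\to M$, the composite $A\to M\to A$ is therefore nilpotent. Hence so is the given one.
\end{proof}

\section{The universal abelian scheme and its compactification}

In this section $n=2$.

\begin{defi}\label{adm}
A smooth projective compactification $\oY$ of $Y=\ca^r$ is {\sl admissible} if $\partial=\oY\setminus Y$ is the image of a smooth projective variety $\widetilde\partial$, possibly disconnected, whose motive is of abelian type.
\end{defi}

For neat $\Gamma$, for example $\Gamma_N$ with $N\ge3$, smooth projective toroidal compactifications exist \cite{Pi,Lan}. Since the cusps are points, the normalized boundary components are bundles of smooth projective toric varieties, associated with torus torsors over abelian varieties. The motive of such a bundle is a sum of twists of the motive of its base. So these compactifications are admissible. The same then holds for a compactification at any level which is dominated by one of them.

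\begin{lemma}\label{H0}
For all $r$ and $m$, the classes in $H^0(X,R^m)$ are abelian.
\end{lemma}

\begin{proof}
By Borel density these classes are the $\SL_3$--invariants of the exterior algebra on $(\V_1\oplus\V_2)\otimes\C^r$. By classical invariant theory they are generated by the pairings between copies of $\V_1$ and $\V_2$, which are combinations of divisor classes, and by the spaces $\Lambda^3\V_i\otimes S^3\C^r$. The latter are spanned by pull--backs of $\Lambda^3\V_i$ under homomorphisms $\ca^r\to\ca$. So it suffices to treat $\Lambda^3\V_1\oplus\Lambda^3\V_2$.

Choose an elliptic curve $C_0$ with an action of $\mathcal O_E$ such that $\ca_x\times C_0$ has signature $(2,2)$. Scale its polarization so that the product has discriminant $1$. Markman \cite{Ma} proved that the Weil classes on every polarized abelian fourfold of Weil type and discriminant $1$ are algebraic.

Here the Weil classes are monodromy invariant, as $\Gamma\subset\SU(L)$. The relative Hilbert scheme has countably many components, so they are represented by families of cycles after a generically finite base change. Pushing forward and taking closures gives cycles on $\ca\times C_0$. Composed with $\Pi_3$, these correspondences map $H^1(C_0)$ onto $H^0(X,\Lambda^3\V_1\oplus\Lambda^3\V_2)$.
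\end{proof}

\section{Theta series and the first cohomology}

Let $G=\U(V)$. The varieties $G(\Q)\backslash\B_n\times G(\A_f)/K$ are finite unions of ball quotients. Let $\mathcal H_k(V)$ be the direct limit of their groups $H^1(\,\cdot\,,S^k\V_1)$. The group $G(\A_f)$ acts on it through isogenies, and so preserves the abelian classes.

The next proposition is known. It combines the identification of intersection cohomology with $L^2$--cohomology \cite{Lo} and the list of cohomological representations of $\SU(n,1)$ \cite[VI.4, VIII.2]{BW}; compare \cite{MYZ}.

\begin{prop}\label{known}
Let $\W$ come from an irreducible algebraic representation of $\SU(n,1)$. Then $H^1(X,\W)=0$ unless $\W$ is $S^k\V_1$ or $S^k\V_2$ for some $k\ge0$. For $k\ge1$, the space $H^1(X,S^k\V_1)$ consists of holomorphic $(k+1)$--forms on $\ca^k$, and
$$\mathcal H_k(V)=\Hom_{G(\R)}\big(\tau_k,L^2(G(\Q)\backslash G(\A))\big)^{\rm smooth}$$
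for one irreducible unitary representation $\tau_k$. On $\SU(n,1)$, $\tau_k$ is the part of degree $k+1$ of the Fock model $\C[T_0,\dots,T_n]$ of the oscillator representation, where $\deg T_0=-1$ and $\deg T_i=1$ for $i\ge1$.
\end{prop}

By \eqref{higgs}, such a form is a section of $S^{k+1}\Omega^1_X\otimes(\mathcal E^{0,1})^{\otimes k}$. Its coefficients are the automorphic functions attached to the vectors in $\C[T_1,\dots,T_n]_{k+1}$.

\begin{cor}\label{reduce}
Let $n=2$. If $H^1(X,S^k\V_1)$ is abelian for all $k\ge1$, then $H^1(X,R^m)$ is abelian for all $r$ and $m$.
\end{cor}

\begin{proof}
The space $H^1(X,\C)$ is pure, so it comes from a smooth compactification and is abelian. Conjugation deals with $S^k\V_2$. By Proposition~\ref{known}, $H^1(X,R^m)$ is spanned by the images of these spaces under maps of local systems $S^k\V_i\to R^m$. Such a map is induced by an invariant class on the fibres of $\ca^{k+r}$. This class is abelian by Lemma~\ref{H0}, so the map preserves abelian classes.
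\end{proof}

For a non--trivial character $\psi$ of $\A/\Q$, let $\omega_{V}$ be the Weil representation of $\U(V)(\A)\times\U(1)(\A)$, with theta kernel $\theta_\varphi(g,t)$. For an automorphic character $\chi$ of $\U(1)$, let $\Theta_V(\psi,\chi)$ be the space of the functions
$$\theta(\varphi,\chi)(g)=\int_{\U(1)(\Q)\backslash\U(1)(\A)}\theta_\varphi(g,t)\,\chi(t)^{-1}dt .$$
We call these spaces {\sl theta representations}. They depend on a splitting character, which we allow to vary. Changing it twists by a character of the determinant, so it has no effect on $\SU(V)(\A)$. Square--integrable theta representations are irreducible, by Howe duality.

For $\dim V\ge3$, distinct theta representations are not isomorphic. Indeed, the Satake parameters determine $\chi$ and the splitting, and the action of the transvections determines $\psi$ up to local norms, hence up to global norms.

\begin{theorem}\label{theta}
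Let $n=2$ or $5$, and $k\ge1$. Every irreducible $\pi\subset L^2(G(\Q)\backslash G(\A))$ with $\pi_\infty=\tau_k$ is a theta representation.
\end{theorem}

For $n=2$ this is due to Gelbart and Rogawski \cite{GR}, based on \cite{Ro}. For $n=5$ we follow the method used for constant coefficients in \cite{BMM,Liu}. We need two results.

\begin{itemize}
\item[(BC)] (Shin \cite{Shin}, applied to an extension of $\pi$ to the similitude group.) There is an isobaric sum $\Pi$ of conjugate self--dual discrete representations of general linear groups over $E$ which is the base change of $\pi$ at almost all places.
\item[(P)] (Jiang--Wu \cite{JW}, Wu \cite{Wu}.) Let $\sigma$ be an irreducible cuspidal representation of a unitary group in $m\ge3$ variables, and $\mu$ a conjugate self--dual Hecke character of $E$. If the rightmost pole of $L^S(s,\sigma\times\mu^{-1})$ is at $s=m/2$, then $\sigma$ is a theta lift from a unitary group in one variable.
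\end{itemize}

\begin{proof}[Proof for $n=5$]
{\sl Step 1: the shape of $\Pi$.} By \cite{MW}, the summands of $\Pi$ are Speh representations, of lengths $r_i$ say. Fix a subspace $V_0\subset V$ of signature $(2,1)$ and a large split prime $p$. Then $\pi_p$ is the full representation of $\GL_6(\Q_p)$ induced from an unramified character of a Levi subgroup whose blocks have sizes $r_i$, with repetitions. We may assume that $\SU(V_0)(\Q_p)$ is the upper left $\SL_3$. Let ${\rm St}$ be the Steinberg representation of $\SL_3(\F_p)$, inflated to $\SL_3(\Z_p)$.

Suppose that all $r_i\le4$. Then some block sizes add up to $2$, $3$ or $4$. So the restriction of $\pi_p$ to $\GL_6(\Z_p)$ contains the functions on the set of planes in $\F_p^6$. The stabilizer of $\langle e_1+e_4,e_2+e_5\rangle$ in $\SL_3(\F_p)$ is a $p$--group, and hence fixes a vector of ${\rm St}$. Thus ${\rm St}$ occurs in $\pi_p$. On the other hand ${\rm St}$ has no vector fixed by $\SL_2(\F_p)\ltimes\F_p^2$. So it does not occur in the Weil representation $\mathcal S(\Q_p^3)$.

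Take $0\ne F\in\pi$ of type ${\rm St}$ at $p$, with archimedean vector $T_1^{k+1}$. For $g\in G(\A_f^p)$, the function $h\mapsto F(hg)$ on $\SU(V_0)(\A)$ is a coefficient of a form restricted to the Picard surface of $V_0$. By the case $n=2$ it is a sum of theta functions, so it vanishes. Hence $F$ vanishes on $G(\Q)G(\A_f^p)$, which is dense by weak approximation. This is a contradiction.

If some $r_i$ were $6$, then $\pi$ would be a character, by strong approximation. Therefore $\Pi=(\mu\circ\det_5)\boxplus\nu$ for Hecke characters $\mu,\nu$, and
$$L^S(s,\pi\times\mu^{-1})=L^S(s,\nu\mu^{-1})\prod_{|i|\le2}\zeta_E^S(s+i).$$
The rightmost pole is at $s=3$. If $\pi$ is cuspidal, (P) finishes the proof.

{\sl Step 2: non--cuspidal $\pi$.} The proper parabolic subgroup has Levi factor $E^\times\times\U(V^\flat)$, with $V^\flat$ definite of dimension $4$. The constant term maps $\pi$ to a finite sum of spaces $\Ind(\mu'|\cdot|_E^{-s}\otimes\sigma)$, with $s>0$ and $\sigma$ irreducible automorphic on $\U(V^\flat)$. Consider a summand to which $\pi$ maps non--trivially.

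The local exponents of the unitary representation $\sigma$ are at most $3/2$. Comparing Satake parameters therefore gives $s=2$ and $\mu'=\mu$, and shows that the rightmost pole of $L^S(s,\sigma\times\mu^{-1})$ is at $2$. By (P), $\sigma=\Theta_{V^\flat}(\psi,\chi)$. By Rallis's formula for the constant term of a theta lift, $\Theta_V(\psi,\chi)$ has a non--zero constant term in the same induced space. In particular it is square--integrable.

Since $2>3/2$, the Langlands classification shows that the induced space has only one irreducible subrepresentation. So each element of $\pi$ has the same constant term as a sum of theta functions of archimedean type $\tau_k$. The difference is cuspidal, and is covered by Step 1. Thus $\pi$ lies in a sum of theta representations. As these are pairwise non--isomorphic, $\pi$ is one of them.
\end{proof}

\section{Vanishing of intersection cohomology}

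For constant coefficients, the effect of the level at ramified primes on $H^1$ was studied by Dimitrov and Ramakrishnan \cite{DR}. The following argument treats all weights at once.

\begin{theorem}\label{vanishing}
In case (1) of Theorem~\ref{MT} we have $H^1(X,S^k\V_1)=0$ for all $k\ge1$.
\end{theorem}

\begin{proof}
Choose a prime $p$ with $a:=v_p(N)<\delta:=v_p(D)$, and let $\mathfrak p$ be the prime of $E$ above it. By Theorem~\ref{theta} and strong approximation, it suffices to show that no local Weil representation has a non--zero vector fixed by $K=\ker(\SU(L_p)\to\GL(L/p^aL))$.

The plane spanned by $e$ and $f$ is an orthogonal summand of $L$. The basis $(\sqrt{-D}\,e,f)$ identifies its special unitary group with $\SL_2$, and then $K$ contains
$$\begin{pmatrix}1&p^a\Z_p\\0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0\\p^{a+\delta}\Z_p&1\end{pmatrix},\qquad
\begin{pmatrix}u&0\\0&u^{-1}\end{pmatrix}$$
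for all units $u\equiv1\bmod p^a$. On this $\SL_2(\Q_p)$ our representation is a multiple of the Weil representation on $\mathcal S(E_p)$ attached to a quadratic form $c\,x\bar x$. We normalize the additive character to have kernel $\Z_p$, and put $v=v_p(c)$.

Let $\varphi\in\mathcal S(E_p)$ be fixed by the three groups above. The first forces $\varphi$ to be supported on $M=\mathfrak p^{-a-v}$. The second forces its Fourier transform to be supported on $\mathfrak p^{-a-\delta-v}$. The different is $\mathfrak p^\delta$, so the dual of this ideal for $c\operatorname{Tr}(x\bar y)$ is $\mathfrak p^{a-v}=p^aM$. Hence $\varphi$ is invariant under translation by $p^aM$, and so $\varphi(ux)=\varphi(x)$ for $u\equiv1\bmod p^a$.

The diagonal matrix sends $\varphi(x)$ to $\epsilon(u)\varphi(ux)$, where $\epsilon$ is the quadratic character of $E_p/\Q_p$. Its conductor is $p^\delta$, so $\epsilon(u)=-1$ for some unit $u\equiv1\bmod p^a$. Thus $\varphi=0$.
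\end{proof}

\section{Cycles for the Gaussian and Eisenstein fields}

In this section $d$ denotes a degree, and we use the following data.
$$\begin{array}{c|cc}
E&(d_1,\lambda_1)&(d_2,\lambda_2)\\\hline
\Q(i)&(4,1)&(4,1)\\
\Q(\sqrt{-3})&(3,1)&(6,2)
\end{array}
\qquad\text{In both cases }\ \frac2{d_1}+\frac2{d_2}=1 .$$

\subsection{Two ball quotients of dimension five}

Let $B$ be the space of pairs $(f_1,f_2)$ of monic polynomials of degrees $d_1$ and $d_2-\lambda_2$ such that $f_1f_2$ has seven distinct roots. The roots of $f_1$ are ordered. Those of $f_2$ are ordered for $\Q(i)$ and unordered for $\Q(\sqrt{-3})$. Over $B$ we have the smooth projective curves
$$C_1:\ y^{d_1}=f_1,\qquad C_2:\ y^{d_2}=f_2,\qquad C:\ y^{d_2}=f_1^{d_2/d_1}f_2 .$$
Let $\rho_1,\rho_2,\W$ be the parts of their first cohomology on which the deck group acts as it does on $y$.

Counting the forms $y\,q(x)\,dx/f_i$ and $y\,q(x)\,dx/(f_1f_2)$ shows that $\rho_1$ and $\rho_2$ are non--zero and purely of type $(1,0)$, and that $\W$ has Hodge numbers $(5,1)$. So $\rho_1$ and $\rho_2$ are unitary. They preserve $\mathcal O_E$--lattices, hence have finite monodromy. The sum $\W\oplus\overline\W$ is the $H^1$ of an abelian subscheme of the Jacobian of $C$. It determines a Hermitian space $V$ of signature $(5,1)$ with a lattice.

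\begin{lemma}\label{mono}
For sufficiently divisible $N$, the monodromy group of $\W$ contains $\Gamma_N$. Let $B_N\to B$ be the corresponding covering. The period map $B_N\to X_5=\Gamma_N\backslash\B_5$ is dominant with general fibre $\C\times\C^*$, and $\rho_1\otimes\rho_2$ is constant on $B_N$.
\end{lemma}

The proof is in the appendix. The pull--back of $\V_1$ to $B_N$ is $\W$.

\subsection{Linear subspaces of Fermat hypersurfaces}

Let $k=dj+1$ with $d\ge3$ and $j\ge1$, and let
$$\mathcal F=\{u_0^d+\dots+u_k^d=0\}\subset\p^k .$$
The group $\mu_d^{k+1}$ acts on the Griffiths residue $\alpha$ of $u_0^{d-2}\Omega/(\sum u_i^d)^{j+1}$ through $\zeta_0^{-1}\zeta_1\cdots\zeta_k$. The class $\alpha$ spans this eigenspace and has Hodge type $(k-1-j,j)$.

Let $f$ be a polynomial of degree at most $d$ with a simple root. Let $C_f$ be the curve $y^d=f(t)$, and $\beta\ne0$ a holomorphic $1$--form on it which transforms like $y$. Let $U$ be the variety of tuples $(x_1,\dots,x_k,\eta)$, with the $x_i$ distinct and $f(x_i)\ne0$, such that
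\begin{equation}\label{eta}
\eta^d=(-1)^k\prod_{i=1}^k\frac{f(x_i)}{P'(x_i)},\qquad P(x)=\prod_{i=1}^k(x-x_i).
\end{equation}
If $w$ is a polynomial of degree less than $j$, then $f(x)w(x)^d\,dx/((x-t)P(x))$ is regular at infinity. Its residues add up to zero. So the equations
\begin{equation}\label{res}
u_0^d=\frac{f(t)w(t)^d}{P(t)},\qquad u_i^d=\frac{f(x_i)w(x_i)^d}{(x_i-t)P'(x_i)}\quad(1\le i\le k)
\end{equation}
define points of $\mathcal F$, which sweep out linear subspaces as $w$ varies. These equations imply the $d$--th power of the relation
\begin{equation}\label{branch}
\eta=y\,\frac{w(t)}{u_0}\prod_{i=1}^k\frac{u_i}{w(x_i)} .
\end{equation}

For a point of $U$, let $Z\subset\mathcal F\times C_f$ be the closure of the set of $(u,(t,y))$, with all $u_i\ne0$, which satisfy \eqref{res} and \eqref{branch} for some $w$. It has pure dimension $j$. It is invariant under the subgroup $H\subset\mu_d^{k+1}\times\mu_d$ fixing $\alpha\boxtimes\beta$.

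The family of the cycles $Z$ is a correspondence. It sends $\alpha\boxtimes\beta$, of type $(k-j,j)$, to a class of type $(k-2j,0)$ on a smooth compactification of $U$. So we obtain an {\sl abelian holomorphic form} $\Phi(\beta)$ of degree $k-2j$. By \eqref{branch}, it transforms like $\eta$ under the deck group of \eqref{eta}.

\begin{lemma}\label{lead}
Let $(d,\lambda)$ be $(3,1)$, $(4,1)$ or $(6,2)$. Suppose that $f$ has degree $d$, that $0$ is a root of multiplicity $\lambda$, and that the other roots are simple. Put $z_i=x_i/x_{i+1}$ and
$$I=\{\,1\le i<k:\ i\not\equiv0,\ \lambda+1\bmod d\,\}.$$
Then for small $z$, and $x_k$ near a general point,
$$\Phi(\beta)=\prod_{i\in I}z_i^{\lambda/d}\cdot\Big(c\,\beta(x_k)\wedge\bigwedge_{i\in I}\frac{dz_i}{z_i}+R\Big),\qquad c\ne0.$$
Here $R$ is a combination of products of $dx_k$ and the $dz_i/z_i$, with holomorphic coefficients vanishing at $z=0$.
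\end{lemma}

\begin{proof}
{\sl Step 1: the possible terms.} The order of $\eta^d$ in $z_i$ is $i(\lambda+1-i)$. In our three cases this is $\lambda$ modulo $d$ for $i\in I$, and $0$ otherwise. The form $\Phi=\Phi(\beta)$ is holomorphic in $x_k$ and the $z_i^{1/d}$, and $\Phi/\eta$ is single--valued.

Hence $\Phi/\prod_Iz_i^{\lambda/d}$ has holomorphic coefficients with respect to $dx_k$ and the $dz_i/z_i$. A term containing $dz_i/z_i$ with $i\notin I$ has a coefficient divisible by $z_i$. As $\deg\Phi=|I|+1$, only the displayed term can survive at $z=0$. We find its coefficient by restricting $\Phi$ to the stratum $z_d=z_{2d}=\dots=z_{jd}=0$. This restriction is induced by the limit of the cycles $Z$.

{\sl Step 2: the limit cycle.} Let $z_d,\dots,z_{jd}$ be general constant multiples of a parameter $\varepsilon\to0$, with the other coordinates fixed and general. For $0\le l<j$, call $\{dl+1,\dots,dl+d\}$ the $l$--th block. The $j$--th block is $\{k\}$. Choose $c_i$ with $c_i^d=f(x_i)/P'(x_i)$. If $i$ is in block $l$ and $i'$ is in block $l+1$, then
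$$|c_ix_i^m|^d/|c_{i'}x_{i'}^m|^d\asymp|\varepsilon|^{\lambda+1+d(m-l-1)} .$$
The exponent is positive for $l<m$ and negative for $l\ge m$. So for $0\le m<j$ there are scalars $\kappa_m$ such that $\kappa_m(c_ix_i^m)_{1\le i\le k}$ tends to a vector $v_m$ whose support is block $m$. In rescaled coordinates on this block, and up to a common factor,
\begin{equation}\label{vm}
v_{m,i}^d=x_i^\lambda\Big/\prod_{i'\ne i}(x_i-x_{i'})\qquad(i,i'\text{ in block }m).
\end{equation}
As $\lambda\le d-2$, the point $v_m$ lies on the Fermat hypersurface $\mathcal F_0\subset\p^{d-1}$ of degree $d$. Note also that $\kappa_m/\kappa_{m+1}\to0$ and $\kappa_{j-1}\to0$.

Write $w=\sum w_m\kappa_mx^m$ with $\max|w_m|=1$. Consider a convergent sequence of points of $Z$, with $t\to t_0$. If $t_0\ne0,x_k$, then \eqref{res} shows that $u_k=0$ in the limit. Components of the limit cycle inside $\{u_i=0\}$ do not contribute, since $\alpha$ restricts to zero there, in view of its character. Components inside $\{t=0\}$ do not contribute either, since $\beta$ restricts to zero.

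There remain the limit points with $t_0=x_k$ and all $u_i\ne0$. For these, all $w_m$ stay away from zero. Block $m$ of $u$ is proportional to $v_m$ up to roots of unity, and so $u_0^d+u_k^d=0$. Such a point lies on a $(\mu_d^{k+1}\times\mu_d)$--translate of
$$\Sigma\times\{(x_k,y_k)\},\qquad\Sigma=\p\langle v_0,\dots,v_{j-1},e_k+\xi e_0\rangle\cong\p^j,\quad\xi^d=-1 .$$
Conversely, a general point of any translate is a limit of solutions of \eqref{res}: take $x_k-t$ proportional to $w(x_k)^d$.

The top monomial of $w$ dominates near $x_k$, so $w(t)/w(x_k)\to1$. Hence the right side of \eqref{branch}, divided by $\prod c_i$, has a limit which depends only on the translate. This limit transforms by the character whose kernel is $H$. So \eqref{branch} selects exactly one $H$--orbit of translates. They occur with positive multiplicities, and they all give the same contribution. Therefore $\Phi$ restricts to a non--zero multiple of $\beta(x_k)\wedge\Sigma^*\alpha$, where $\Sigma^*$ is the correspondence given by the spaces $\Sigma$.

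{\sl Step 3: evaluation.} By the inductive structure of Fermat varieties \cite{Sh,Ran}, the ruled join maps a tensor product of primitive eigenlines isomorphically onto the eigenline of the concatenated character. Apply this repeatedly to the character dual to that of $\alpha$, and transpose. It follows that $\Sigma^*\alpha$ is a non--zero multiple of $\bigwedge_m v_m^*\omega_0$, where $\omega_0$ is the nowhere vanishing top form on $\mathcal F_0$.

Number one block $1,\dots,d$. By \eqref{vm}, $v_i^d/v_{i+1}^d=-z_i^{\lambda+1-i}(1+O(z))$. So as $z\to0$ the coordinates $v_{\lambda+1}$ and $v_{\lambda+2}$ dominate. The other $d-2$ ratios $v_i/v_{\lambda+1}$ are local coordinates on $\mathcal F_0$ at the limit point. Up to units they are monomials in the $z_i^{1/d}$, $i\ne\lambda+1$, with an invertible matrix of exponents.

Their product has exponent $i(\lambda+1-i)/d$ in $z_i$ for $i\le\lambda$, and $(d-i)(i-\lambda-1)/d$ for $i\ge\lambda+2$. In our three cases all these exponents equal $\lambda/d$. So $\omega_0$ pulls back to a form with leading term a non--zero multiple of $\bigwedge_{i\ne\lambda+1}z_i^{\lambda/d}\,dz_i/z_i$. Hence $c\ne0$.
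\end{proof}

\subsection{An abelian class on $X_5$}

\begin{prop}\label{seed}
If $k>1$ and $k\equiv1\bmod d_2$, then $H^1(X_5,S^k\V_1)$ contains a non--zero abelian class.
\end{prop}

\begin{proof}
Let $B'\to B_N$ be a finite Galois covering on which $\rho_1$ and $\rho_2$ are constant. Non--zero elements $\beta_i\in\rho_i$ extend uniquely to holomorphic eigenforms on the total spaces of the $C_i$ over $B'$. These $1$--forms are abelian. The construction above, carried out over $B'$ with $(d,f)=(d_i,f_i)$, gives abelian holomorphic forms $\Phi_1$ and $\Phi_2$. We use the same points $x_1,\dots,x_k$ for both, and put
$$\Psi=\Phi_1\wedge\Phi_2 .$$
Its degree is $2k-(k-1)(2/d_1+2/d_2)=k+1$.

The form $\Psi$ transforms like $\eta_1\eta_2$. Since $2/d_1+2/d_2=1$, equation \eqref{eta} gives
$$\eta_1\eta_2={\rm const}\cdot\prod_if_1(x_i)^{1/d_1}f_2(x_i)^{1/d_2}\Big/\prod_{i<i'}(x_i-x_{i'}).$$
So $\Psi$ is a form on the fibre power $C^k$, and it transforms like $y$ in each factor. It depends only on $\beta_1\otimes\beta_2$, so it descends to $B_N$ by Lemma~\ref{mono}. Thus $\Psi$ is an abelian class in $H^1(B_N,\W^{\otimes k})$.

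{\sl The form $\Psi$ is not zero.} Take a general point $(f_1,f_2)$ of $B$, and translate so that $f_1(0)=0$. Restrict to the curve in $B$ on which $f_1$ is fixed and the roots of $f_2$ are multiplied by $s\in\C^*$. Lemma~\ref{lead} applies to $\Phi_1$. Its set $I_1$ consists of the odd $i$ for $\Q(i)$, and of the $i\equiv1\bmod3$ for $\Q(\sqrt{-3})$.

For $\Phi_2$ we substitute $x'=s/x$ and reverse the order of the points, so that $x_i'=s/x_{k+1-i}$. With $d=d_2$, write $f_2(x)={\rm const}\cdot x^d\tilde f(x')$ and $w(x)=x^{j-1}\tilde w(x')$. The polynomial $\tilde f$ is independent of $s$, has degree $d$, and has a root of multiplicity $\lambda_2$ at $0$. The substitution multiplies all residues \eqref{res} by a common factor. It multiplies the right side of \eqref{branch} by a function of $s$ and the $x_i$ alone. So it preserves the family of cycles, and Lemma~\ref{lead} applies to $\Phi_2$ in the coordinates $z_i'=z_{k-i}$ and $x_k'=s/x_1$.

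The indices $i$ for which $dz_i/z_i$ appears in the leading term of $\Phi_2$ are the even ones for $\Q(i)$, and the $i\not\equiv1\bmod3$ for $\Q(\sqrt{-3})$. In both cases they form the complement of $I_1$. The functions $z_1,\dots,z_{k-1},x_k,x_k'$ are independent coordinates. So the product of the two leading terms is non--zero, and $\Psi\ne0$.

{\sl Descent to $X_5$.} The correspondence between $C$ and its Jacobian transports $\Psi$ to the pull--back of $\ca^k$. Over a dense open $X'\subset X_5$, the period map is a fibration with fibre $\C\times\C^*$. The $H^1$ of this fibre has weight $2$, whereas $\Psi$ has weight $k+1$. By the Leray sequence, $\Psi$ therefore comes from $H^1(X',\V_1^{\otimes k})$.

After shrinking $X'$, restriction to a finite \'etale multisection shows that this class is abelian. Extending it and applying the relative projector onto $\V_1^{\otimes k}$, we get an abelian class in $H^1(X_5,\V_1^{\otimes k})$. Pull--back is injective on these groups, so the class is non--zero and of type $(k+1,0)$.

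It is thus a section of $\Omega^1\otimes(\mathcal E^{1,0})^{\otimes k}$ killed by the Higgs field. By \eqref{higgs}, the $i$--th component of the Higgs field antisymmetrizes the factor $\Omega^1$ with the $i$--th factor $\mathcal E^{1,0}$. So the section is symmetric, and the class lies in $H^1(X_5,S^k\V_1)$.
\end{proof}

\subsection{Restriction to Picard modular surfaces}

\begin{theorem}\label{cycles}
In case (2) of Theorem~\ref{MT}, the space $H^1(X,S^l\V_1)$ is abelian for all $l\ge1$.
\end{theorem}

\begin{proof}
Let $V_0$ be the Hermitian space of $X$. We may pass to congruence coverings of $X$. By Theorem~\ref{theta}, it suffices to treat the classes coming from one representation $\Theta_{V_0}(\psi_0,\chi_0)$ of archimedean type $\tau_l$.

Choose $k\ge l$ as in Proposition~\ref{seed}. The abelian classes form a non--zero $G(\A_f)$--submodule of $\mathcal H_k(V)$. By Theorem~\ref{theta}, they include all classes coming from some $\Theta_V(\psi,\chi)$.

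Both representations are holomorphic at infinity, so $\psi_0(x)=\psi(cx)$ with $c\in\Q_{>0}$. Rescaling the form of $V_0$ changes neither $X$ nor $\ca$, so we may assume that $\psi_0=\psi$. Hermitian spaces over $E$ are classified by signature and determinant. Hence $V\cong V_0\oplus V'$, with $V'$ positive definite of dimension $3$. Then $\omega_V=\omega_{V_0}\otimes\omega_{V'}$, with $\U(1)$ acting diagonally, and
$$\theta_{\varphi_0\otimes\varphi'}(h,t)=\theta_{\varphi_0}(h,t)\,\theta_{\varphi'}(1,t),\qquad h\in\SU(V_0)(\A).$$

Over a covering of $X$, the universal family of $V$ is isogenous to $\ca\times A'$ with $A'$ constant. Pull a class of $\Theta_V(\psi,\chi)$ back to $\ca^l\times A'^{\,k-l}$, and contract it with a cohomology class of $A'^{\,k-l}$. This gives an abelian class with coefficients in $S^l\V_1$. Its coefficient functions are
\begin{equation}\label{restr}
h\mapsto\theta(\varphi_0\otimes\varphi',\chi)(h),\qquad\varphi_{0,\infty}\in\C[T_1,T_2]_{l+1}.
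\end{equation}
Taking sums, we can let the finite part of $\varphi_0$ be arbitrary, and let $\varphi'$ be any vector with archimedean part in $\C[T_3,T_4,T_5]_{k-l}$.

The character $\chi'=\chi\chi_0^{-1}$ occurs locally in $\omega_{V'}$ at every place. At infinity it occurs on the polynomials of degree $k-l$. At a finite place $V'$ is isotropic, so the pair is in the stable range. Since $\dim V'=3$, the Rallis inner product formula \cite{Li} expresses the norm of the lift of $\chi'$ as an absolutely convergent product of local integrals, which can all be made non--zero. Thus $\Theta_{V'}(\psi,\chi')\ne0$.

The functions $t\mapsto\theta_{\varphi'}(1,t)$ form a translation invariant space of finite sums of characters. We have just seen that $\chi'$ occurs in this space. So we can choose $\varphi'$ with $\theta_{\varphi'}(1,t)=\chi'(t)$. Then \eqref{restr} equals $\theta(\varphi_0,\chi_0)(h)$. Hence every class coming from $\Theta_{V_0}(\psi_0,\chi_0)$ is abelian.
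\end{proof}

\section{Proof of the Main Theorem}

\subsection{From relative to absolute projectors}

\begin{theorem}\label{criterion}
Let $X$ be any Picard modular surface and $\oY$ an admissible compactification of $Y=\ca^r$. Suppose that $H^0(X,R^m)$ and $H^1(X,R^m)$ are abelian for all $m$. Then the conclusion of Theorem~\ref{MT} holds for $\oY$.
\end{theorem}

\begin{proof}
Write $h(\oY)=A\oplus M$, where $A$ is of abelian type and $\dim H^*(A)$ is as large as possible. Then Lemma~\ref{nil} applies to $M$. Let $\mathcal J$ be the ideal of morphisms which factor through a motive of abelian type. Recall that $d=g+2$.

{\sl Step 1: lifting the relative projectors.} The subvariety $Y\times_XY$ is proper over both factors. So its closure in $\oY\times\oY$ lies in $(Y\times_XY)\cup(\partial\times\partial)$. Hence taking closures of relative correspondences respects composition, up to cycles on $\partial\times\partial$. Such cycles lift to $\widetilde\partial\times\widetilde\partial$, so they lie in $\mathcal J$.

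The closures $p_m$ of the $\Pi_m$ thus form a complete set of orthogonal idempotents in $\End(h(\oY))/\mathcal J=\End(M)/\mathcal J$. By Lemma~\ref{nil}, $\mathcal J$ is a nil ideal of $\End(M)$. So they lift to a complete set of orthogonal idempotents $e_m\in\End(M)$. Let $M_m$ be the image of $e_m$.

{\sl Step 2: $e_mH^i(\oY)$ is abelian for $i\ne m+2$.} As $e_m-p_m\in\mathcal J$, we may replace $e_m$ by $p_m$. The kernel of $H^i(\oY)\to H^i(Y)$ is the Gysin image from $\widetilde\partial$ \cite[8.2.8]{De}, which is abelian. So it suffices to consider the restriction of $p_mH^i(\oY)$ to $Y$.

This restriction lies in the lowest weight part of $H^q(X,R^m)$, where $q=i-m$. That part is the image of $IH^q(X^*,R^m)$ \cite{PS}. For $q\le1$ it is abelian by assumption. For $q\ge3$, the hard Lefschetz theorem obtains $IH^q$ from $IH^{4-q}$ by multiplication with a power of an ample class. So the image is again abelian.

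{\sl Step 3: $M_m$ has cohomology only in degree $m+2$.} Let $i\ne m+2$. By Step 2 there is a map $A_1\to M_m$, with $A_1$ of abelian type, which is surjective on $H^i$. Next, ${}^te_m\equiv p_{2g-m}$ modulo $\mathcal J$, and $2d-i\ne2g-m+2$. So ${}^te_mH^{2d-i}(\oY)$ is also abelian. By duality there is a map $M_m\to A_2$, with $A_2$ of abelian type, which is injective on $H^i$. The composite is homologically trivial by Lemma~\ref{nil}. Hence $H^i(M_m)=0$.

Therefore $h^i(\oY)=A^i\oplus M_{i-2}$ defines a Chow--K\"unneth decomposition.

{\sl Step 4: the Lefschetz isomorphisms.} K\"unnemann's isomorphism and its inverse give maps between $M_m$ and $M_{2g-m}(g-m)$ which are mutually inverse modulo $\mathcal J$. By nilpotence they are isomorphisms.

Poincar\'e duality gives $A\oplus M\cong A^\vee(-d)\oplus M^\vee(-d)$. By Lemma~\ref{nil}, the components $A\to A^\vee(-d)$ and $A^\vee(-d)\to A$ of this map and its inverse are mutually inverse on cohomology. So they are isomorphisms, and
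$$A^i\cong(A^{2d-i})^\vee(-d)\cong A^{2d-i}(d-i).$$
Altogether $h^i(\oY)\cong h^{2d-i}(\oY)(d-i)$. The existence of algebraic isomorphisms $H^{2d-i}\to H^i$ implies the Lefschetz standard conjecture, and over $\C$ this implies the other standard conjectures \cite{Kl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT}]
The groups $H^0(X,R^m)$ are abelian by Lemma~\ref{H0}. For $k\ge1$, the group $H^1(X,S^k\V_1)$ is zero in case (1), by Theorem~\ref{vanishing}. It is abelian in case (2), by Theorem~\ref{cycles}. Now apply Corollary~\ref{reduce} and Theorem~\ref{criterion}.
\end{proof}

\subsection{The remaining levels}\label{rest}

Lemma~\ref{H0}, Corollary~\ref{reduce}, Theorem~\ref{theta} and Theorem~\ref{criterion} hold for every field and every level. So does the restriction argument in Theorem~\ref{cycles}. To treat all levels for a given field $E$, it would therefore suffice to find one non--zero abelian class in $\mathcal H_k(V)$ for infinitely many $k$, with $V$ of signature $(5,1)$. Our construction of such classes uses the identity $2/d_1+2/d_2=1$ and a Deligne--Mostow uniformization. We do not know how to replace these when $D>4$.

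\section{Appendix: Monodromy of the two families}

We prove Lemma~\ref{mono}. All lattices in $V$ are commensurable, so we may use any convenient one. Let $S=S_1\sqcup S_2$ be the set of roots of $f_1f_2$, and $\mathcal L$ the rank one $\mathcal O_E$--local system on $\C\setminus S$ whose $H^1$ gives $\W$. Let $t_a$ be its monodromy at $a\in S$.

The group $\pi_1(B)$ is generated by the full twists $A_{ab}$ of two roots and, for $\Q(\sqrt{-3})$, the half twists of two roots of $f_2$. They act on $\W$ as complex reflections of determinants $t_at_b$ and $-t_a$. The full twist of all roots acts as the scalar $\prod t_a$. See \cite{DM,Mc} for these facts. Let $\Gamma_B$ be the monodromy group.

\subsection{The period map}
The weights of the eight points $S\cup\{\infty\}$ are all $\frac14$ for $\Q(i)$. For $\Q(\sqrt{-3})$ they are $\frac13$ on $S_1\cup\{\infty\}$ and $\frac16$ on $S_2$. By Deligne and Mostow \cite{DM,Mo}, the period map identifies the quotient of $B$ by the affine group birationally with $\Gamma_B\backslash\B_5$.

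For eight unordered points of weight $\frac14$, and for twelve of weight $\frac16$, the projective monodromy group is the full projective unitary group of the lattice. This is due to Matsumoto--Yoshida and to Allcock; see \cite{MY} and \cite[Theorems 3, 4]{Do}.

For $\Q(i)$, ordering the points gives the congruence subgroup of level $1+i$ \cite{MY}. The full twist generates the scalars $\mu_4$. So $\Gamma_B\supset\Gamma_N$.

For $\Q(\sqrt{-3})$, our configurations are the twelve--tuples with four labelled double points. So the projective image of $\Gamma_B$ is induced by the automorphisms of the twelve--point lattice which preserve each of four orthogonal mirrors. For sufficiently divisible $N$, every $\gamma\in\Gamma_N$ extends to such an automorphism, acting trivially on the orthogonal complement of $V$. The full twist generates $\mu_3$, so one of $\pm\gamma$ lies in $\Gamma_B$.

Modulo $\sqrt{-3}$, the system $\mathcal L$ is that of $\sqrt{f_2}$. It is canonically trivial near $\infty$, since $f_2$ is monic of even degree. The residue at $\infty$ is thus a non--zero invariant linear form on $H^1(\C\setminus S,\mathcal L)/\sqrt{-3}$. So no element of $\Gamma_B$ is congruent to $-1$. Hence $\Gamma_B\supset\Gamma_N$ and $-1\notin\Gamma_B$.

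In both cases the scalars in $\Gamma_B$ are generated by the full twist, which is a loop in an orbit of the affine group. So a general fibre of $B_N\to X_5$ is a connected finite covering of such an orbit. It is therefore isomorphic to $\C\times\C^*$.

Now let $\gamma\in\pi_1(B)$ map to $\Gamma_N$. It remains to show that $\gamma$ acts trivially on $\rho_1\otimes\rho_2$.

\subsection{The Eisenstein case}
Add a fifth, distant root to $f_2$, and mark the resulting objects with a prime. As a representation of $\pi_1(B)$, $\W'$ is the sum of $\W$ and a trivial line. So for sufficiently divisible $N$, $\gamma$ acts trivially on $H^1(\C\setminus S',\mathcal L'/\sqrt{-3})$. This group contains $H^1(\C\setminus S_2',\mathcal L'/\sqrt{-3})$, which is the reduction of a lattice in $\rho_2'$.

The braid group on five strands acts on $\rho_2'$ through the reflection group $\mu_3\times{\rm Sp}_4(\F_3)$ \cite{Cox}. The kernel of reduction is a normal $3$--subgroup, so it consists of scalars. But $\gamma$ fixes a line in $\rho_2'$. Hence $\gamma$ acts trivially on $\rho_2'$, and so on $\rho_2$.

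On the generators one checks that $\det\W=\pm\det\rho_1\det\rho_2$, and that $\rho_1$ is a character of order $3$. As $\gamma$ has determinant $1$ on $\W$, it follows that $\rho_1(\gamma)=1$.

\subsection{The Gaussian case}
Number the roots so that $S_1=\{1,2,3,4\}$. By \cite{Mc}, $\W$ has an invariant Hermitian lattice $(\Lambda,h)$ with a basis $r_1,\dots,r_6$ such that $h(r_a,r_a)=2$ and $|h(r_a,r_{a+1})|^2=2$, the other pairs being orthogonal. The determinant is $-8$, so the dual lattice is $\Lambda^\vee=(1+i)^{-1}\Lambda$.

Sending $r_a$ to $\{a,a+1\}$ identifies $\Lambda/(1+i)$ with the even subsets of $S$. We write $x\mapsto[x]$ for this map. Modulo $1+i$, the form $h/(1+i)$ becomes the parity of the intersection. The twist $A_{ab}$ acts as $x\mapsto x-h(x,r_{ab})r_{ab}$, where $r_{ab}$ has norm $2$ and $[r_{ab}]=\{a,b\}$. The definite planes $\rho_1$ and $\rho_2$ have the same description, using $r_1,r_2,r_3$ modulo the radical and $r_5,r_6$.

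Call a pair {\sl pure} if it lies in $S_1$ or in $S_2$. Two reflections of a definite plane anticommute if $|h(r,r')|^2=2$, and they commute if $2$ divides $h(r,r')$. So on $\rho_1\otimes\rho_2$ we have:
\begin{itemize}
\item[$(*)$] Each $A_{ab}$ has square $1$. Two of them anticommute if both pairs are pure and share exactly one index. Otherwise they commute.
\end{itemize}

We construct a congruence representation which also satisfies $(*)$. Let $\psi$ be a character of $\Q_2$ with kernel $\Z_2$. On the $2$--adic Weil representation $\omega$ of the unitary group of $h$ there are Heisenberg operators with
$$W(x)W(y)=\psi(\tfrac12\operatorname{Im}h(x,y))\,W(x+y),\qquad\omega(g)W(x)\omega(g)^{-1}=W(gx).$$
For $x\in\Lambda$ put $e(x)=(-1)^{h(x,x)/2+|[x]\cap S_1|}$. Since $\operatorname{Re}h\equiv\operatorname{Im}h\bmod2$ on $\Lambda$, the rule $W(x)\mapsto e(x)$ is a character. It is invariant under $\pi_1(B)$. Its eigenspace $\mathcal S_e$ is non--zero and finite--dimensional, and it is irreducible under $W(\Lambda^\vee)$.

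Let $r=r_{ab}$ and $x\in\Lambda^\vee$. On $\mathcal S_e$ we have
$$W(A_{ab}x)=W(x)\,W(-h(x,r)r)=e(r)^{|h(x,r)|^2}\,W(x),$$
and $e(r)=-1$ exactly for pure pairs. Conjugation by $W(r/(1+i))$ multiplies $W(x)$ by $(-1)^{|h(x,r)|^2}$. By Schur's lemma, $A_{ab}$ acts on $\mathcal S_e$ as a multiple of $W(r_{ab}/(1+i))$ for pure pairs, and as a scalar otherwise. The commutator of two such Heisenberg operators is $(-1)^{\operatorname{Im}h(r,r')}$. Hence $\mathcal S_e$ satisfies $(*)$.

It follows that $\pi_1(B)$ acts on $\rho_1\otimes\rho_2\otimes\mathcal S_e$ through $H_1(B,\F_2)$, which has the $A_{ab}$ as a basis. The homomorphism $g\mapsto(g-1)/(1+i)$ modulo $1+i$ sends $A_{ab}$ to the tensor $[r_{ab}]\otimes[r_{ab}]$. These $21$ tensors are linearly independent, as their off--diagonal entries show. So $\gamma$ is zero in $H_1(B,\F_2)$ once $N$ is even. For sufficiently divisible $N$ it also acts trivially on $\mathcal S_e$, because $\omega$ is smooth. Therefore $\gamma$ acts trivially on $\rho_1\otimes\rho_2$. \qed

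\end{document}
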